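\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\e}{\epsilon}

\title{A Short Proof of the Shen--Xie Theorems on Principal Spectrum Points\\ of Nonlocal Dispersal Operators and Their Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Shen and Xie described how the principal spectrum point of a nonlocal dispersal operator responds to the environment, the dispersal rate and the dispersal distance. They also showed that a species with Neumann type dispersal excludes an otherwise identical species with Dirichlet type dispersal. We derive all four of their main theorems from one quantitative comparison principle for a scalar linear equation. The proof is self-contained. It uses no Krein--Rutman theorem, no essential spectrum and no theory of competitive systems. It also shows that the exclusion is exponentially fast and does not require a symmetric kernel.

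\bigskip
\noindent{\bf Key words.} Nonlocal dispersal, principal spectrum point, principal eigenvalue, comparison principle, Doeblin condition, competitive exclusion.

\bigskip
\noindent{\bf Mathematics subject classification.} 45C05, 45M05, 45M20, 47G10, 92D25.

\section{Introduction}

This paper concerns three nonlocal eigenvalue problems. The first two, of Dirichlet type and of Neumann type, are posed on a bounded smooth domain $D\subset\RR^N$:
\begin{align}
\nu\Big[\int_D k(y-x)u(y)\,dy-u(x)\Big]+a(x)u(x)&=\lambda u(x),\qquad x\in\bar D,\label{dir}\\
\nu\int_D k(y-x)[u(y)-u(x)]\,dy+a(x)u(x)&=\lambda u(x),\qquad x\in\bar D.\label{neu}
\end{align}
In the third, $a$ and $u$ have period $p_j>0$ in $x_j$ for $j=1,\dots,N$:
\begin{equation}\label{per}
\nu\Big[\int_{\RR^N} k(y-x)u(y)\,dy-u(x)\Big]+a(x)u(x)=\lambda u(x),\qquad x\in\RR^N.
\end{equation}
Throughout, $\nu>0$, $a$ is continuous, and
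\begin{equation}\label{kernel}
k\in C_c^1(\RR^N),\qquad k\ge0,\qquad k(0)>0,\qquad \int_{\RR^N}k=1.
\end{equation}

The largest real part of the spectrum is called the principal spectrum point. In contrast with the case of the Laplacian, it need not be an eigenvalue. Conditions under which it is one were found by Coville \cite{Cov}, by Kao, Lou and Shen \cite{KLS}, and by Shen and Zhang \cite{SZ}, the last building on B\"urger \cite{Bur}.

Shen and Xie \cite{SX} proved four main theorems. Three of them describe the dependence of the principal spectrum point on $a$, on $\nu$ and on the range of $k$. The fourth gives the global dynamics of the competition system
\begin{equation}\label{system}
\begin{cases}
u_t=\nu\big[\int_D k(y-x)u(t,y)\,dy-u(t,x)\big]+uf(x,u+v),& x\in\bar D,\\[2pt]
v_t=\nu\int_D k(y-x)[v(t,y)-v(t,x)]\,dy+vf(x,u+v),& x\in\bar D.
\end{cases}
\end{equation}
(We cite the arXiv version of \cite{SX}. Its equation (1.7) prints $u$ for $v$ in the second integral; \eqref{system} is the system treated in its Sections 3 and 7.)

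The linear theory in \cite{SX} combines the Krein--Rutman theorem for two auxiliary families of compact operators, perturbation theory for eigenvalues and essential spectra, and a smoothing construction. The treatment of \eqref{system} quotes the single species theory of Rawal and Shen \cite{RS} and a comparison principle for competitive systems, and then identifies semicontinuous limits of monotone orbits.

The theory has since been extended considerably. Characterizations of the principal spectrum point and existence criteria can be found in \cite{BCV,LCW,Rod,SWZ,WZ2}; the paper \cite{SWZ} already avoids the generalized Krein--Rutman theorem. For cooperative systems, limits in the dispersal rate are studied in \cite{OSUU,Zha}, and threshold dynamics in \cite{WZ1}.

Our objective is a short proof of all four theorems of \cite{SX} that quotes none of this theory. Everything rests on a lower bound for solutions of a scalar linear equation (Proposition \ref{comparison}). The main simplifications are the following.

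\begin{itemize}
\item {\it Existence of the principal eigenvalue.} The eigenfunction is a limit of normalized resolvents. The lower bound then gives isolation, algebraic simplicity and strict dominance at once (see Proposition \ref{criterion}).

\item {\it Dependence on the dispersal rate.} One test function gives the limit as $\nu\to\infty$. Strict monotonicity follows from this limit by convexity (see Section 5).

\item {\it Extinction of $u$.} Both species in \eqref{system} have the same per capita growth rate. Hence, for a constant $\kappa\ge0$, the function $\kappa v-u$ solves a linear equation with a nonnegative source. The lower bound shows that $\max(u/v)$ shrinks by a fixed factor in each unit of time (see Lemma \ref{extinction}).

\item {\it Convergence of the surviving species.} If $w$ is its density, a multiple of $e^{-\gamma t}w$ is a barrier for $w_t$. This produces the steady state and proves uniform convergence to it in the same step (see Section 7).
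\end{itemize}

From functional analysis we need only the Arzel\`a--Ascoli theorem, the spectral mapping theorem and spectral radius formula for bounded operators, and the local theory of ordinary differential equations in Banach spaces.

The devices of Section 3 are classical. Proposition \ref{test} contains the Collatz--Wielandt bounds (compare \cite{BCV,LCW}). The resolvent limit is a standard route to Perron--Frobenius theorems (see \cite{FGM}). The spectral gap comes from Doeblin's argument after Doob's transform (see \cite{BCG,CG} for nonconservative semigroups). The upper bound in Proposition \ref{rayleigh} is Schur's test, used in the same way in \cite{WZ2}. Lemma \ref{flat} combines the nonintegrability criterion of \cite{Cov,SZ} with the idea of approximating by operators that have a principal eigenvalue \cite{SX,WZ1}.

In the later sections, the use of convexity in the dispersal rate is in the spirit of \cite{Alt}. The proofs of Theorem \ref{T1}(3) and Theorem \ref{T3}(1),(3) were already short and follow \cite{KLS,SX}. Maxima of ratios underlie the part metric method \cite{RS}, and the linear equation shared by populations with a common growth rate is familiar from the study of neutral fractions \cite{BCGR}. We have not seen the argument of Section 7 applied to \eqref{system} before.

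Section 2 fixes notation and states the four theorems. Section 3 contains the linear tools. The theorems are proved in Sections 4, 5, 6 and 7, respectively.

\section{Notations, Definitions and Main Results}

The indices $i=1,2,3$ refer to \eqref{dir}, \eqref{neu}, \eqref{per}. For $i=1,2$ let
\[
\Omega=\bar D,\qquad J(x,y)=k(y-x).
\]
For $i=3$ let $\Lambda=p_1\ZZ\times\dots\times p_N\ZZ$, $D=[0,p_1]\times\dots\times[0,p_N]$, and
\[
\Omega=\RR^N/\Lambda,\qquad J(x,y)=\sum_{p\in\Lambda}k(y-x+p).
\]
Every point of this torus counts as an interior point.

Let $X=C(\Omega)$ with the maximum norm $\|\cdot\|$. Functions are real, except that $X$ is complexified when spectra are discussed. For $u\in X$ we write $u_{\max}$, $u_{\min}$ and $\hat u=|D|^{-1}\int_\Omega u$ for the maximum, minimum and mean. The notation $u\gg0$ means $u_{\min}>0$. The inner product and norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. A function is identified with the operator of multiplication by it. Put
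\[
(\K u)(x)=\int_\Omega J(x,y)u(y)\,dy,\qquad b=\K1,\qquad \beta_1=1,\qquad \beta_2=\beta_3=b.
\]
Then $0<b\le\beta_i\le1$, and $b\equiv1$ if $i=3$. On the other hand,
\begin{equation}\label{leak}
b\not\equiv1\qquad\text{if } i=1,2,
\end{equation}
because $b(x)\le\int_{\{z_1\le0\}}k<1$ at a point $x\in\bar D$ with maximal first coordinate. The operator in the $i$th problem is
\[
L_i=\nu A_i+a=\nu\K+h_i,\qquad\text{where}\quad A_i=\K-\beta_i,\quad h_i=a-\nu\beta_i.
\]

\begin{definition}
For a bounded operator $L$ on $X$, the {\it principal spectrum point} is
$s(L)=\max\{\operatorname{Re}\mu:\mu\in\sigma(L)\}$.
It is the {\it principal eigenvalue} if it is an isolated, algebraically simple eigenvalue with a positive eigenfunction and all other points of $\sigma(L)$ have smaller real part. We write $\tl_i(\nu,a)=s(L_i)$. When this number is the principal eigenvalue, we also denote it by $\lambda_i(\nu,a)$ and say that $\lambda_i(\nu,a)$ {\it exists}.
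\end{definition}

The theorems and their parts are numbered as in \cite{SX}. Each assertion holds for $i=1,2,3$ unless stated otherwise.

\begin{theorem}[Effects of spatial variation]\label{T1}\leavevmode
\begin{itemize}
\item[(1)] If $a_{\max}-a_{\min}<\nu b_{\min}$, then $\lambda_i(\nu,a)$ exists.
\item[(2)] Suppose that $h_i$ is of class $C^N$ and attains its maximum at an interior point where its partial derivatives of orders $1,\dots,N-1$ vanish. Then $\lambda_i(\nu,a)$ exists.
\item[(3)] For each $c\in\RR$, $\ \sup\{\tl_i(\nu,a):a\in X,\ \hat a=c\}=\infty$.
\item[(4)] Let $k$ be even and $i=2$ or $3$. Then $\tl_i(\nu,a)\ge\hat a$, with equality exactly when $a$ is constant. In particular, $\inf\{\tl_i(\nu,a):a\in X,\ \hat a=c\}=\lambda_i(\nu,c)=c$.
\item[(5)] If $a^1\le a^2$, then $\tl_i(\nu,a^1)\le\tl_i(\nu,a^2)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Effects of dispersal rate]\label{T2}
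In {\rm(1)} and {\rm(5)}, let $k$ be even.
\begin{itemize}
\item[(1)] If $a$ is not constant, then $\tl_i(\nu,a)$ is strictly decreasing in $\nu$.
\item[(2)] Let $i=1$ or $3$. If $\lambda_i(\nu,a)$ exists, then so does $\lambda_i(\nu',a)$ for every $\nu'>\nu$.
\item[(3)] $\lambda_i(\nu,a)$ exists for all sufficiently large $\nu$.
\item[(4)] $\tl_i(\nu,a)\to a_{\max}$ as $\nu\to0+$.
\item[(5)] As $\nu\to\infty$, $\ \tl_1(\nu,a)\to-\infty$, and $\tl_i(\nu,a)\to\hat a$ for $i=2,3$.
\end{itemize}
\end{theorem}

Next let $\tilde k$ be an even kernel that satisfies \eqref{kernel} and is supported in the closed unit ball. When $k(z)=\delta^{-N}\tilde k(z/\delta)$, we write $\tl_i(\nu,a,\delta)$ for $\tl_i(\nu,a)$. Let $\bar{\mathcal I}$ be the averaging operator $u\mapsto\hat u$ on $X$.

\begin{theorem}[Effects of dispersal distance]\label{T3}
Let $k(z)=\delta^{-N}\tilde k(z/\delta)$.
\begin{itemize}
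\item[(1)] $\tl_i(\nu,a,\delta)\to a_{\max}$ as $\delta\to0$.
\item[(2)] As $\delta\to\infty$,
\[
\tl_1(\nu,a,\delta)\to a_{\max}-\nu,\qquad
\tl_2(\nu,a,\delta)\to a_{\max},\qquad
\tl_3(\nu,a,\delta)\to s(\nu\bar{\mathcal I}+a-\nu).
\]
\item[(3)] $\lambda_i(\nu,a)$ exists for all sufficiently small $\delta$.
\end{itemize}
\end{theorem}

\begin{theorem}[Competitive exclusion]\label{T4}
Let $f$ be a $C^1$ function such that $\tl_1(\nu,f(\cdot,0))>0$, $f(x,w)<0$ for large $w$, and $\partial_2f(x,w)<0$ for $w>0$. Then \eqref{system} has stationary solutions $(u^*,0)$ and $(0,v^*)$ with $u^*,v^*\in C(\bar D)$ and $u^*,v^*\gg0$. For nonnegative initial data $u_0,v_0\in C(\bar D)$ the solution is global, and the following limits hold uniformly on $\bar D$, at an exponential rate, as $t\to\infty$.
\begin{itemize}
\item[(1)] If $u_0\not\equiv0\equiv v_0$, then $(u,v)\to(u^*,0)$. If $u_0\equiv0\not\equiv v_0$, then $(u,v)\to(0,v^*)$.
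\item[(2)] If $u_0\not\equiv0$ and $v_0\not\equiv0$, then $(u,v)\to(0,v^*)$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 and Corollary 2.1 of \cite{SX}, and are stronger in three respects.
\begin{itemize}
\item[(1)] Theorem \ref{T2}(2) and Theorem \ref{T4} do not assume that $k$ is even.
\item[(2)] The convergence in Theorem \ref{T4} is exponential.
\item[(3)] The equality case of Theorem \ref{T1}(4) does not assume that the principal eigenvalue exists. Thus, for even $k$, the equality with nonconstant $a$ suggested in \cite[Remark 4.1(3)]{SX} cannot occur.
\end{itemize}
\end{remark}

\section{Preliminary}

In this section $J$ may be any continuous nonnegative kernel on $\Omega\times\Omega$ that is positive on the diagonal. This covers the kernels of Section 2 and the constant kernel $1/|D|$ of $\bar{\mathcal I}$. We fix $h\in X$ and write
\[
L=\nu\K+h,\qquad s=s(L).
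\]
An operator $T$ on $X$ is {\it positive} if it preserves nonnegativity. In that case $|Tu|\le T|u|$, so $\|T\|=\|T1\|$.

\subsection{A comparison principle for nonlocal evolution equations}

There are $n\ge1$ and $c_0>0$ such that
\begin{equation}\label{doeblin}
\K^nu\ge c_0\hat u\qquad\text{for all } u\ge0.
\end{equation}
Indeed, there is $r>0$ such that $J(x,y)>0$ whenever $\operatorname{dist}(x,y)<r$. Cover $\Omega$ by finitely many open balls of radius $r/2$. Since $\Omega$ is connected, any two points are joined, through centers of these balls, by a chain of $n$ steps of length less than $r$. Here $n$ is fixed and repetitions are allowed. Nonempty open subsets of $\Omega$ have positive measure, so the continuous kernel of $\K^n$ is everywhere positive. This gives \eqref{doeblin}.

\begin{proposition}[Comparison principle]\label{comparison}
Let $q,g\in C([0,T];X)$ and $z\in C^1([0,T];X)$ satisfy
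\[
z_t=\nu\K z+qz+g,\qquad g\ge0,\qquad z(0)\ge0.
\]
Then $z\ge0$. More precisely, if $q\ge-C$ and $\rho(t)=c_0e^{-Ct}(\nu t)^n/n!$, then
\begin{equation}\label{lower}
z(t)\ge\rho(t)\hat z(0)+\int_0^t\rho(t-\tau)\hat g(\tau)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $S(t)=e^{-Ct}e^{\nu t\K}$. By the exponential series and \eqref{doeblin}, $S(t)u\ge\rho(t)\hat u$ for $u\ge0$. Variation of constants gives
\[
z(t)=S(t)z(0)+\int_0^tS(t-\tau)\big[g+(q+C)z\big](\tau)\,d\tau .
\]
The Picard iterates of this linear Volterra equation, started from $0$, are nonnegative and converge to $z$. Hence $z\ge0$. Dropping the term $(q+C)z$ gives \eqref{lower}.
\end{proof}

In particular, $e^{tL}u\gg0$ if $t>0$, $u\ge0$ and $u\not\equiv0$. Hence every nonnegative eigenfunction of $L$ is strictly positive.

\subsection{Basic properties of principal spectrum points}

By the spectral mapping theorem, the spectral radius formula and the positivity of $e^{tL}$,
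\begin{equation}\label{growth}
s=\lim_{t\to\infty}t^{-1}\log\|e^{tL}\|=\lim_{t\to\infty}t^{-1}\log\|e^{tL}1\|.
\end{equation}
Consequently, for $\lambda>s$,
\begin{equation}\label{resolvent}
u_\lambda:=\int_0^\infty e^{-\lambda t}e^{tL}1\,dt\qquad\text{satisfies}\qquad u_\lambda\gg0,\quad Lu_\lambda=\lambda u_\lambda-1.
\end{equation}

\begin{proposition}[Test functions]\label{test}\leavevmode
\begin{itemize}
\item[(1)] If $\phi\ge0$, $\phi\not\equiv0$ and $L\phi\ge\lambda\phi$, then $s\ge\lambda$.
\item[(2)] If $\phi\gg0$ and $L\phi\le\lambda\phi$, then $s\le\lambda$.
\item[(3)] $s(\nu\K+h)$ is nondecreasing in $h$ and in $\nu\ge0$. In particular, $s\ge h_{\max}$.
\end{itemize}
\end{proposition}

\begin{proof}
Proposition \ref{comparison} gives $e^{tL}\phi\ge e^{\lambda t}\phi$ in case (1), and $\phi_{\min}e^{tL}1\le e^{tL}\phi\le e^{\lambda t}\phi$ in case (2). For (3), take a large constant $C$ and note that each term of
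$e^{tL}1=e^{-Ct}\sum_{j\ge0} t^j(\nu\K+h+C)^j1/j!$
is nonnegative and nondecreasing in $h$ and $\nu$. Now apply \eqref{growth}, which for $\nu=0$ gives the value $h_{\max}$.
\end{proof}

\begin{proposition}[Necessary and sufficient condition]\label{criterion}
The number $s$ is the principal eigenvalue of $L$ if and only if $s>h_{\max}$. In that case $L-s$ induces an invertible operator on $X/\CC\phi$, where $\phi$ is the positive eigenfunction.
\end{proposition}

\begin{proof}
If $L\phi=s\phi$ with $\phi\gg0$, then $(s-h)\phi=\nu\K\phi\gg0$, so $s>h_{\max}$.

Conversely, let $s>h_{\max}$. For $\lambda>s$ put $\e_\lambda=1/\|u_\lambda\|$ and $\phi_\lambda=\e_\lambda u_\lambda$. Then
$L\phi_\lambda=\lambda\phi_\lambda-\e_\lambda\le(\lambda-\e_\lambda)\phi_\lambda$,
so $\e_\lambda\le\lambda-s$ by Proposition \ref{test}(2). Moreover,
\[
\phi_\lambda=\frac{\nu\K\phi_\lambda+\e_\lambda}{\lambda-h},\qquad \lambda-h\ge s-h_{\max}>0.
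\]
The functions $\K\phi_\lambda$ are uniformly bounded and equicontinuous. Hence $\phi_\lambda$ converges uniformly along a sequence $\lambda\downarrow s$. The limit satisfies $\phi\ge0$, $\|\phi\|=1$ and $L\phi=s\phi$, so $\phi\gg0$.

Define $Pw=\phi^{-1}e^{L-s}(\phi w)$. Then $P1=1$. By \eqref{lower} there is $c\in(0,1)$ with $Pw\ge c\hat w$ for all $w\ge0$. The operator $w\mapsto Pw-c\hat w$ is therefore positive and has norm $1-c$. It agrees with $P$ modulo constants, so $P$ induces an operator of norm at most $1-c$ on $X/\CC1$. This operator is similar to $e^{\bar L-s}$, where $\bar L$ is induced by $L$ on $X/\CC\phi$. Hence
\[
\sigma(\bar L)\subset\{\mu:\operatorname{Re}\mu\le s+\log(1-c)\}.
\]
With respect to $\CC\phi$ and a closed complement, $L$ is block triangular with diagonal blocks $s$ and $\bar L$. Thus $\sigma(L)\subset\{s\}\cup\sigma(\bar L)$, and $s$ is algebraically simple because $\bar L-s$ is invertible.
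\end{proof}

\begin{proposition}[Variational characterization]\label{rayleigh}
If $J(x,y)=J(y,x)$ for all $x,y$, then
\[
s=\sup\{\langle Lu,u\rangle:u\in X,\ \|u\|_2=1\}.
\]
\end{proposition}

\begin{proof}
Let $\lambda>s$ and $\|u\|_2=1$. Integrate the inequality
\[
2u(x)u(y)\le u(x)^2\frac{u_\lambda(y)}{u_\lambda(x)}+u(y)^2\frac{u_\lambda(x)}{u_\lambda(y)}
\]
against $J$. With \eqref{resolvent}, this gives $\langle Lu,u\rangle\le\int_\Omega u^2\,(Lu_\lambda)/u_\lambda\le\lambda$. So the supremum is at most $s$.

If $s>h_{\max}$, the value $s$ is attained at the eigenfunction of Proposition \ref{criterion}. If $s=h_{\max}$, take $u\ge0$ supported in $\{h>s-\e\}$. Then $\langle Lu,u\rangle\ge\int_\Omega hu^2\ge s-\e$.
\end{proof}

\subsection{A technical lemma}

\begin{lemma}\label{flat}\leavevmode
\begin{itemize}
\item[(1)] If $h_{\max}-h(x)\le C|x-x_0|^N$ near an interior point $x_0$, then $s$ is the principal eigenvalue of $L$.
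\item[(2)] For every $h\in X$ and $\e>0$ there is $\phi\gg0$ with $L\phi\ge(s-\e)\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take a small ball $B$ about $x_0$ such that $J\ge c>0$ on $B\times B$. Let $\chi\in X$ be supported in $B$, with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Put $\phi_\e=\chi/(h_{\max}+\e-h)$. Since $|x-x_0|^{-N}$ is not integrable near $x_0$, we have $\int_\Omega\phi_\e\to\infty$ as $\e\downarrow0$. So, for small $\e$, $\ \nu\K\phi_\e\ge\nu c\int_\Omega\phi_\e\ge1$ on $B$. Hence $\nu\K\phi_\e\ge\chi$ on $\Omega$, which means $L\phi_\e\ge(h_{\max}+\e)\phi_\e$. Apply Propositions \ref{test}(1) and \ref{criterion}.

(2) The function $h^\e=\min\{h,h_{\max}-\e\}$ equals its maximum on a nonempty open set. By (1), $\nu\K+h^\e$ has a principal eigenfunction $\phi\gg0$. Since $h-\e\le h^\e\le h$, Proposition \ref{test}(3) gives $L\phi\ge s(\nu\K+h^\e)\phi\ge(s-\e)\phi$.
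\end{proof}

\section{Spatial Variation and the Proof of Theorem \ref{T1}}

We have $L_i1=a-\nu(\beta_i-b)\le a$ and $h_i\ge a-\nu$. Proposition \ref{test} therefore gives
\begin{equation}\label{basic}
a_{\max}-\nu\le h_{i,\max}\le\tl_i(\nu,a)\le a_{\max}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) The test function $1$ gives $\tl_i(\nu,a)\ge a_{\min}-\nu(\beta_i-b)_{\max}$. Also $h_{i,\max}\le a_{\max}-\nu\beta_{i,\min}$. In all three cases $\beta_{i,\min}-(\beta_i-b)_{\max}=b_{\min}$. Hence
\[
\tl_i(\nu,a)-h_{i,\max}\ge\nu b_{\min}-(a_{\max}-a_{\min})>0,
\]
and Proposition \ref{criterion} applies.

(2) By Taylor's formula, $h_i$ satisfies the hypothesis of Lemma \ref{flat}(1).

(3) A continuous function with mean $c$ can have an arbitrarily large maximum. Apply \eqref{basic}.

(4) Here $L_i1=a$. Write $s=\tl_i(\nu,a)$. By Proposition \ref{rayleigh}, the symmetric form $\langle(s-L_i)u,u\rangle$ is nonnegative on $X$. Its value at $u=1$ is $|D|(s-\hat a)$, so $s\ge\hat a$. If $s=\hat a$, then $u=1$ minimizes the form, so its first variation vanishes. This means $(s-L_i)1=0$, that is, $a\equiv s$. Conversely, if $a\equiv c$, the test function $1$ gives $s=c$, and $\lambda_i(\nu,c)$ exists by (1).

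(5) This is contained in Proposition \ref{test}(3).
\end{proof}

\section{Dispersal Rate and the Proof of Theorem \ref{T2}}

We prove part (1) last, since it follows from part (5).

\begin{proof}[Proof of Theorem \ref{T2}]
(2) For $i=1,3$ we have $\tl_i(\nu,a)-h_{i,\max}=s(\nu\K+a)-a_{\max}$. This is nondecreasing in $\nu$ by Proposition \ref{test}(3). Apply Proposition \ref{criterion}.

(3) By Theorem \ref{T1}(1), it suffices that $\nu>(a_{\max}-a_{\min})/b_{\min}$.

(4) This follows from \eqref{basic}.

(5) By Theorem \ref{T1}(1) with $\nu=1$ and $a=0$, each $A_i$ has a principal eigenvalue. Since $k$ is even,
\begin{equation}\label{mass}
\int_\Omega A_iu=-\int_\Omega(\beta_i-b)u\qquad\text{for all } u\in X.
\end{equation}

Let $i=1$, and let $A_1\phi=\mu\phi$ with $\phi\gg0$. Then $\mu<0$ by \eqref{mass} and \eqref{leak}. The test function $\phi$ gives $\tl_1(\nu,a)\le\nu\mu+a_{\max}$, which tends to $-\infty$.

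Let $i=2$ or $3$. Since $A_i1=0$, the principal eigenvalue of $A_i$ is $0$. By Proposition \ref{criterion}, $A_i$ is invertible modulo constants. So there are $\psi\in X$ and a constant $c$, which we may take real, with $A_i\psi=c-a$. By \eqref{mass}, $c=\hat a$. For large $\nu$, the function $\phi=1+\psi/\nu$ satisfies
\[
\phi\ge\tfrac12,\qquad (L_i-\hat a)\phi=(a-\hat a)\psi/\nu .
\]
By Theorem \ref{T1}(4) and Proposition \ref{test}(2),
\[
\hat a\le\tl_i(\nu,a)\le\hat a+2\|(a-\hat a)\psi\|/\nu .
\]

(1) Proposition \ref{rayleigh} gives
\[
\tl_i(\nu,a)=\sup_{\|u\|_2=1}\big[\nu\langle A_iu,u\rangle+\langle au,u\rangle\big].
\]
For these $u$, the same proposition and \eqref{basic} give $\langle A_iu,u\rangle\le\tl_i(1,0)\le0$. So $\tl_i(\cdot,a)$ is convex and nonincreasing. If it took the same value at $\nu'<\nu''$, it would be constant on $[\nu',\infty)$. But by (5) its limit at infinity is $-\infty$ for $i=1$. For $i=2,3$ the limit is $\hat a$, which is less than $\tl_i(\nu',a)$ by Theorem \ref{T1}(4). In both cases we have a contradiction.
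\end{proof}

\section{Dispersal Distance and the Proof of Theorem \ref{T3}}

In this section $J$, $\K$, $b$, $A_i$ and $L_i$ are formed with the kernel $\delta^{-N}\tilde k(\cdot/\delta)$.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Given $\e>0$, take $u\in X$ with $\|u\|_2=1$, supported in a compact subset of the interior of $D$ on which $a>a_{\max}-\e$. For small $\delta$ and $x\in\operatorname{supp}u$,
\[
(A_iu)(x)=\int_{|z|\le1}\tilde k(z)[u(x+\delta z)-u(x)]\,dz .
\]
This tends to $0$ uniformly as $\delta\to0$. By Proposition \ref{rayleigh}, $\liminf_{\delta\to0}\tl_i(\nu,a,\delta)\ge a_{\max}-\e$. The upper bound is in \eqref{basic}.

(2) Let $i=1$ or $2$. Since $L_i1=h_i+\nu b$, Proposition \ref{test} gives
\[
h_{i,\max}\le\tl_i(\nu,a,\delta)\le h_{i,\max}+\nu b_{\max}.
\]
Here $h_1=a-\nu$, $h_2=a-\nu b$, and $b_{\max}\le|D|\delta^{-N}\max\tilde k\to0$. The first two limits follow.

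Let $i=3$. Then
\[
|D|J(x,y)=\sum_{p\in\Lambda}\frac{|D|}{\delta^N}\,\tilde k\Big(\frac{y-x+p}{\delta}\Big)
\]
is a Riemann sum for $\int\tilde k=1$ on a translate of the lattice $\Lambda/\delta$. As $\tilde k$ is continuous with compact support, $\eta_\delta:=\max_{x,y}\big||D|J(x,y)-1\big|\to0$ as $\delta\to\infty$. By the Cauchy--Schwarz inequality, $|\langle(\K-\bar{\mathcal I})u,u\rangle|\le\eta_\delta\|u\|_2^2$. Proposition \ref{rayleigh}, applied to $J$ and to the constant kernel, yields
\[
|\tl_3(\nu,a,\delta)-s(\nu\bar{\mathcal I}+a-\nu)|\le\nu\eta_\delta .
\]

(3) We have $h_{i,\max}\le a_{\max}-\nu\beta_{i,\min}$. By (1) and Proposition \ref{criterion}, it suffices to bound $\beta_i$ below by a positive constant independent of $\delta\le1$. For $i=1,3$, $\beta_i=1$. For $i=2$, choose $c_1>0$ and $r_0\in(0,1)$ with $\tilde k\ge c_1$ on $B(0,r_0)$. A bounded smooth domain has the interior cone property, so there is $c_2>0$ with $|D\cap B(x,r)|\ge c_2r^N$ for $x\in\bar D$ and $r\le1$. Hence
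\[
\beta_2(x)=b(x)\ge c_1\delta^{-N}|D\cap B(x,r_0\delta)|\ge c_1c_2r_0^N .\qedhere
\]
\end{proof}

\section{Dynamics of the Competition System and the Proof of Theorem \ref{T4}}

Throughout this section $\Omega=\bar D$ and $f$ is as in Theorem \ref{T4}. System \eqref{system} reads
\begin{equation}\label{sys}
u_t=\nu A_1u+Fu,\qquad v_t=\nu A_2v+Fv,\qquad F=f(\cdot,u+v),
\end{equation}
where $A_2=A_1+(1-b)$ and $1-b\ge0$. This is an ordinary differential equation in $X\times X$ with $C^1$ right side. It therefore has unique local solutions, and they are $C^2$ in $t$.

Fix a solution with $u_0,v_0\ge0$, not both zero. Each component solves a linear equation, so it either vanishes identically or, by Proposition \ref{comparison}, is strictly positive for $t>0$. After a small shift of time we may assume that each of $u_0,v_0$ is either zero or strictly positive. The constants below may depend on the solution, but not on $t$.

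\begin{lemma}\label{bounds}
The solution is global, and there are $m,M>0$ such that $m\le u+v\le M$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{sys}, the total density $\theta=u+v$ satisfies
\[
\nu A_1\theta+\theta f(\cdot,\theta)\le\theta_t\le\nu A_2\theta+\theta f(\cdot,\theta).
\]
A large constant $M$ satisfies $M\ge\theta(0)$ and $\nu A_2M+Mf(\cdot,M)\le0$. Since $\tl_1(\nu,f(\cdot,0))>0$, Lemma \ref{flat}(2) gives $\phi\gg0$ and $\eta>0$ with $\nu A_1\phi+f(\cdot,0)\phi\ge\eta\phi$. For small $\e>0$ we then have $\e\phi\le\theta(0)$ and $\nu A_1(\e\phi)+\e\phi f(\cdot,\e\phi)\ge0$.

Since $f$ is $C^1$, subtraction shows that both $z=M-\theta$ and $z=\theta-\e\phi$ satisfy an inequality $z_t\ge\nu\K z+qz$ with $q$ continuous. By Proposition \ref{comparison}, $\e\phi\le\theta\le M$ as long as the solution exists. The solution and its time derivative thus stay bounded, so it is global.
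\end{proof}

\begin{lemma}\label{extinction}
If $v_0\gg0$, there are $m',C,\gamma>0$ such that $v\ge m'$ and $\|u\|+\|u_t\|\le Ce^{-\gamma t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\kappa(\tau)=\max_{x\in\bar D} u(\tau,x)/v(\tau,x)$. For fixed $\tau\ge0$, the function $z(t)=\kappa(\tau)v(t)-u(t)$ satisfies
\begin{equation}\label{key}
z_t=\nu A_1z+Fz+\kappa(\tau)\,\nu(1-b)v,\qquad z(\tau)\ge0.
\end{equation}
By Proposition \ref{comparison}, $z(t)\ge0$ for $t\ge\tau$, so $\kappa$ is nonincreasing. In particular $u\le\kappa(0)v$, and Lemma \ref{bounds} gives $v\ge m':=m/(1+\kappa(0))$.

Since $F$ is bounded, \eqref{lower} applies to \eqref{key} on $[\tau,\tau+1]$ with a function $\rho$ independent of $\tau$. It yields
\[
z(\tau+1)\ge c\,\kappa(\tau),\qquad c=\nu m'(1-\hat b)\int_0^1\rho(t)\,dt,
\]
and $c>0$ by \eqref{leak}. Dividing by $v(\tau+1)\le M$, we obtain
\[
\kappa(\tau+1)\le(1-c/M)\kappa(\tau)\le e^{-c/M}\kappa(\tau).
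\]
Hence $\|u(t)\|\le M\kappa(t)$ decays exponentially. By the first equation in \eqref{sys}, so does $\|u_t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We prove (1) and (2) together. Put
\[
(w,\xi,A)=(v,u,A_2)\quad\text{if } v_0\gg0,\qquad\qquad (w,\xi,A)=(u,0,A_1)\quad\text{if } v_0\equiv0.
\]
By the two lemmas, in either case there are positive constants $m',M,C,\gamma$ with
\begin{equation}\label{survivor}
w_t=(\nu A+F)w,\qquad F=f(\cdot,w+\xi),\qquad m'\le w\le M,\qquad \|\xi\|+\|\xi_t\|\le Ce^{-\gamma t}.
\end{equation}
Since $m\le w+\xi\le M$, the function $G=-w\,\partial_2f(\cdot,w+\xi)$ lies between two positive constants. Decrease $\gamma$ so that $G\ge2\gamma$. For a constant $C_1>0$, the functions $Y=w_t$ and $Z=C_1e^{-\gamma t}w$ satisfy
\[
Y_t=(\nu A+F-G)Y-G\xi_t,\qquad Z_t=(\nu A+F-G)Z+(G-\gamma)Z.
\]
Choose $C_1$ so large that $Z(0)\ge|Y(0)|$ and
\[
(G-\gamma)Z\ge\gamma m'C_1e^{-\gamma t}\ge G|\xi_t|\qquad\text{for all } t\ge0.
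\]
Proposition \ref{comparison}, applied to $Z+Y$ and to $Z-Y$, gives
\[
|w_t|\le Z\le C_1Me^{-\gamma t}.
\]
Therefore $w(t)$ converges exponentially in $X$ to some $w^*\ge m'$. Letting $t\to\infty$ in \eqref{survivor}, we find
\begin{equation}\label{steady}
\nu Aw^*+w^*f(\cdot,w^*)=0.
\end{equation}

It remains to show that $w^*$ depends only on $A$, and not on the initial data. Let $w_1,w_2\gg0$ solve \eqref{steady}. Suppose that $\kappa=\max(w_1/w_2)>1$, and let the maximum be attained at $x_0$. Then $z=\kappa w_2-w_1$ is nonnegative and vanishes at $x_0$, so
\[
0\le\nu(\K z)(x_0)=\nu(Az)(x_0)=w_1(x_0)\big[f(x_0,w_1(x_0))-f(x_0,w_2(x_0))\big]<0.
\]
This is impossible. Hence $w_1\le w_2$, and exchanging their roles gives $w_1=w_2$.

Thus \eqref{steady} has exactly one strictly positive solution $u^*$ for $A=A_1$, and exactly one, $v^*$, for $A=A_2$. We have shown that $(u,v)\to(u^*,0)$ if $u_0\not\equiv0\equiv v_0$, and that $(u,v)\to(0,v^*)$ whenever $v_0\not\equiv0$. In both cases the convergence is uniform and exponential.
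\end{proof}

\end{document}
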